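\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}
\newtheorem{prp}{Proposition}

\DeclareMathOperator{\cy}{cyc}
\DeclareMathOperator{\rl}{rl-min}
\DeclareMathOperator{\nmin}{nmin}
\DeclareMathOperator{\des}{des}
\DeclareMathOperator{\exc}{exc}
\DeclareMathOperator{\Cyc}{Cyc}
\DeclareMathOperator{\Rec}{Rec}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\lead}{lead}
\DeclareMathOperator{\codim}{codim}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{The fundamental transformation of a finite Coxeter group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend Foata's fundamental transformation from permutations to all finite Coxeter groups. Neither the definition nor the proof uses the classification. The transformation carries reflection length to a statistic that is read off from the supports of roots, and that specializes to Petersen's Stirling statistics in types A and B. The same construction gives an excedance statistic that is Eulerian on every parabolic subgroup. We also determine the irreducible groups for which the joint distribution with length is Petersen's product.
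\end{abstract}

\maketitle

\section{Introduction}

Cycles and right-to-left minima have the same distribution over the symmetric group:
\begin{equation}\label{eq:stir}
\sum_{w\in S_n}t^{\cy(w)}=\sum_{w\in S_n}t^{\rl(w)}=t(t+1)\cdots(t+n-1).
\end{equation}
The reason is Foata's \emph{fundamental transformation} \cite{FS}. Write each cycle with its least letter last, list the cycles by increasing least letter, and erase the parentheses. The same bijection shows that excedances and descents are equidistributed.

The outer terms of \eqref{eq:stir} make sense for any finite Coxeter group $W$. If $\ell'$ is reflection length and $e_1,\ldots,e_n$ are the exponents, the Shephard--Todd formula \cite[3.9]{H} reads
\begin{equation}\label{eq:ST}
\sum_{w\in W}t^{\ell'(w)}=\prod_{i=1}^n(1+e_it).
\end{equation}
Analogues of the middle term have been found one family at a time \cite{CGG,ELW,P}. In particular, Petersen \cite{P} considered the polynomial
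\[ W(q,t)=\prod_{i=1}^n\bigl(1+tq[e_i]_q\bigr),\]
which refines both \eqref{eq:ST} and the generating function for the length $\ell$. In types A and B he showed that it gives the distribution of a pair $(\ell,m)$, where $m$ is a variant of $\rl$, and of a pair $(h,\ell')$, where $h$ is the sorting index. He asked for type-independent descriptions of these statistics.

We give a type-independent form of his statistics $m$, and of the fundamental transformation itself. Put the simple roots in any order $\alpha_1,\ldots,\alpha_n$. Call $j$ a \emph{record} of $u\in W$ if the root $u^{-1}\alpha_j$ is positive and involves a simple root that appears in none of $u^{-1}\alpha_1,\ldots,u^{-1}\alpha_{j-1}$. Let $m(u)$ be the number of indices that are not records. Our main result, Theorem \ref{thm:main}, is an explicit bijection $w\mapsto\hat w$ of $W$ such that
\[ m(\hat w)=\ell'(w).\]
For permutations it is exactly Foata's map. As one consequence, the number of elements of $E_8$ with no record is $1\cdot7\cdot11\cdot13\cdot17\cdot19\cdot23\cdot29$, for each of the $8!$ orders.

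The bijection belongs to a family that comes from the fact that sorting a vector into a chamber never increases distances. Another member of the family gives an excedance statistic for every $W$ (Theorem \ref{thm:exc}). Its joint distribution with the fixed space is independent of all choices, and is given by the primitive Eulerian polynomials of \cite{BHS}. To our knowledge, such a statistic was known only in types A and B \cite{B}.

We stress one limitation. We obtain equidistributed pairs $(\ell,m)$ and $(h,\ell')$ in all types, with the same marginals as $W(q,t)$, but their joint distribution is not always $W(q,t)$. For irreducible $W$, some order gives $W(q,t)$ if and only if $W$ is of type A, of type B, or dihedral. For $D_4$ we prove that no member of the family gives it. So we do not produce a type-independent statistic with Petersen's exact product distribution.

Section \ref{sec:W} contains the general theory. Sections \ref{sec:A} and \ref{sec:B} identify the constructions in types A and B, and Section \ref{sec:D} treats the product formula in the other types. Section \ref{sec:rem} discusses earlier work, notably the tilings of Waldspurger \cite{Wa} and Meinrenken \cite{Me}, which suggested our method. We write $[k]_q=1+q+\cdots+q^{k-1}$, and we use the basic facts in \cite[Chapter 1]{H} without proof.

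\section{Finite Coxeter groups}\label{sec:W}

Let $W$ have rank $n$ and act on an $n$-dimensional Euclidean space $V$, with positive roots $\Phi^+$ and simple roots $\alpha_1,\ldots,\alpha_n$. Define $\omega_1,\ldots,\omega_n$ by $\ip{\alpha_i}{\omega_j}=\delta_{ij}$. These vectors generate the closure $\bar C$ of the fundamental chamber $C$. The roots that are positive on the chamber $uC$ are those of $u\Phi^+$.

A \emph{mirror} is a reflecting hyperplane, and a \emph{flat} is an intersection of mirrors. The reflections whose mirrors contain a flat $X$ generate its pointwise stabilizer, the \emph{parabolic subgroup} $W_X$. The fixed space $\Fix(w)$ is a flat, and its codimension is $\ell'(w)$ \cite{C}.

\subsection{Stirling statistics}

For $v\ne0$, let $\lead(v)$ be the least $j$ with $\ip{\alpha_j}{v}\neq0$. Write $v\succ0$ if this inner product is positive.

Let $\Rec(u)$ be the set of records of $u$, so that $m(u)=n-|\Rec(u)|$. We have
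\begin{equation}\label{eq:rec}
\Rec(u)=\{\lead(u\omega_i):u\omega_i\succ0\}=\{\lead(v):v\in u\bar C,\ v\succ0\}.
\end{equation}
The first equality holds because $\ip{\alpha_j}{u\omega_i}$ is the coefficient of $\alpha_i$ in $u^{-1}\alpha_j$. For the second, recall that no root changes sign on $u\bar C$. So a root that vanishes on a nonnegative combination $\sum c_iu\omega_i$ vanishes on each $u\omega_i$ with $c_i>0$.

For a flat $X$, let $B=B(X)=\{\lead(v):0\ne v\in X\}$. By row reduction, $X$ has a unique basis $(b_k)_{k\in B}$ with
\[ \lead(b_k)=k\qquad\text{and}\qquad\ip{\alpha_j}{b_k}=\delta_{jk}\quad(j,k\in B).\]
Put $\Cyc(w)=B(\Fix(w))$, a set of size $n-\ell'(w)$. It plays the role of the set of cycle minima.

We can now define the transformation. Given $w$, let $X=\Fix(w)$ and $B=\Cyc(w)$, and form the list
\begin{equation}\label{eq:list}
\alpha_k\ \ (k\in B,\text{ decreasing}),\quad\text{then}\quad w\omega_k-\omega_k\ \ (k\notin B,\text{ increasing}).
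\end{equation}
This is a basis of $V$. Indeed, the $\omega_k$ with $k\notin B$ span a complement to $X$, so $w-1$ takes them to a basis of $X^\perp$, while the $\alpha_k$ with $k\in B$ restrict to a basis of $X^*$. Thus each root has a unique expansion
\begin{equation}\label{eq:exp}
\beta=\sum_{k\in B}c_k\alpha_k+(wv-v),\qquad v=\sum_{k\notin B}c_k\omega_k,
\end{equation}
in which $c_k=\ip{\beta}{b_k}$ for $k\in B$. The roots whose first nonzero coordinate in the ordered basis \eqref{eq:list} is positive form a positive system. We define $\hat w$ to be the unique element for which this system is $\hat w\Phi^+$.

\begin{thm}\label{thm:main}
For every finite Coxeter group $W$ and every order on its simple roots, the map $w\mapsto\hat w$ is a bijection of $W$, and
\[ \Rec(\hat w)=\Cyc(w).\]
In particular $m(\hat w)=\ell'(w)$.
\end{thm}

We prove the theorem in Section \ref{sec:proof}, after placing the map in a larger family.

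\subsection{Sorting and contractions}

In this subsection we allow $W$ to fix a nonzero subspace of $V$, so that the results also apply to parabolic subgroups.

If $v$ and $v'$ lie in the same closed chamber, then by \cite[1.12]{H},
\begin{equation}\label{eq:rearr}
\ip{wv}{v'}\le\ip{v}{v'}\qquad\text{for all }w\in W.
\end{equation}
It follows that $|v-v'|\le|wv-w'v'|$ for all $w,w'\in W$. In other words, the map that \emph{sorts} each vector into a given closed chamber does not increase distances.

\begin{prp}\label{prp:contr}
Let $f:V\to V$ have Lipschitz constant less than $1$, and let $z_w$ be the fixed point of $w\circ f$. If no $z_w$ lies on a mirror, then each chamber contains $z_w$ for exactly one $w\in W$.
\end{prp}

\begin{proof}
Suppose $z_w$ and $z_{w'}$ lie in the same chamber. Then
\[ |z_w-z_{w'}|\le|w^{-1}z_w-w'^{-1}z_{w'}|=|f(z_w)-f(z_{w'})|,\]
which forces $z_w=z_{w'}$. Hence $w^{-1}z_w=f(z_w)=w'^{-1}z_w$. As $z_w$ has trivial stabilizer, $w=w'$. There are $|W|$ chambers, so each one is occupied.
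\end{proof}

One can recover $w$ from its chamber by repeated sorting. Start anywhere, and alternately apply $f$ and sort into the closed chamber. The resulting points converge to $z_w$, so the element that does the sorting is eventually $w$.

We apply this to a small step toward a target. Fix a symmetric positive definite operator $M$ on $V$ and a point $a$ on no mirror. For a nonempty closed convex set $Z$, let $\pi(Z)$ be the point $p\in Z$ that minimizes $\ip{M(a-p)}{a-p}$. It is the unique $p\in Z$ with $\ip{M(a-p)}{v-p}\le0$ for all $v\in Z$. For $0<\eps<1/\|M\|$, the map $f(v)=v+\eps M(a-v)$ is a contraction, and $z=z_w(\eps)$ is the solution of
\begin{equation}\label{eq:z}
w^{-1}z-z=\eps M(a-z).
\end{equation}

\begin{prp}\label{prp:F}
For all small $\eps>0$, the point $z_w(\eps)$ lies in a chamber $F(w)C$ that does not depend on $\eps$. The map $F:W\to W$ is a bijection. Moreover, with $p=\pi(\Fix(w))$ and $\eta=M(a-p)$, the following hold.
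\begin{itemize}
\item[(a)] We have $z_w(\eps)\to p$ as $\eps\to0$.
\item[(b)] We have $\ip{\eta}{v}\le0$ for all $v\in F(w)\bar C$, and $\pi(F(w)\bar C)=p$.
\item[(c)] A root $\beta$ lies in $F(w)\Phi^+$ if $\ip{\beta}{p}>0$, or if $\beta=wv-v$ for some $v$ with $\ip{\eta}{v}>0$.
\end{itemize}
\end{prp}

\begin{proof}
The vector $z=(M+\eps^{-1}(w^{-1}-1))^{-1}Ma$ is a rational function of $\eps$ that tends to $a$ as $\eps\to\infty$. So for each root $\beta$, the rational function $\ip{\beta}{z}$ is not identically zero, and it has a constant nonzero sign for small $\eps>0$. This defines $F$, which is a bijection by Proposition \ref{prp:contr}.

Let $\lambda$ be the least eigenvalue of $M$. Then
\[ |z|=|f(z)|\le(1-\eps\lambda)|z|+\eps|Ma|,\]
so $|z|\le|Ma|/\lambda$. Being rational and bounded, $z$ has a limit $z_0$ as $\eps\to0$. By \eqref{eq:z}, the point $z_0$ lies in $\Fix(w)$, and $M(a-z)$ is orthogonal to $\Fix(w)$. The same is then true of $M(a-z_0)$, so $z_0=p$. This proves (a).

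For any $v\in V$, Equation \eqref{eq:z} gives
\begin{equation}\label{eq:pair}
\eps\ip{M(a-z)}{v}=\ip{z}{wv-v}.
\end{equation}
If $v\in F(w)\bar C$, the right side is at most $0$ by \eqref{eq:rearr}, and so $\ip{\eta}{v}\le0$. Since $p\in F(w)\bar C$ by (a), and $\ip{\eta}{p}=0$, we obtain (b). Part (c) follows from (a) and \eqref{eq:pair}.
\end{proof}

Call $(M,a)$ \emph{generic} if, for every flat $X$, the only mirrors through $\pi(X)$ are those containing $X$. For fixed $M$, this excludes only the points $a$ of finitely many hyperplanes. Let $m_{M,a}(u)$ be the codimension of the smallest face of $u\bar C$ containing $\pi(u\bar C)$. The span of that face is the intersection of the mirrors through $\pi(u\bar C)$, so part (b) gives the following.

\begin{cor}\label{cor:near}
If $(M,a)$ is generic, then the smallest face of $F(w)\bar C$ containing $\pi(F(w)\bar C)$ spans $\Fix(w)$. In particular, $m_{M,a}(F(w))=\ell'(w)$.
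\end{cor}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:proof}

We take
\[ a=\sum_{j=1}^nK^j\omega_j,\qquad Mv=\sum_{j=1}^n\delta^j\ip{\alpha_j}{v}\alpha_j,\]
where we first choose $K$ large and then $\delta>0$ small.

Given a flat $X$, with $B$ and $b_k$ as above, put
\[ p_j=\sum_{k\in B,\ k\ge j}K^kb_k\qquad(1\le j\le n).\]
Choose $K$ so that the following hold for every flat.
\begin{itemize}
\item[(i)] For each root $\beta$ and each $j$, the sum $\ip{\beta}{p_j}=\sum_{k\in B,\,k\ge j}K^k\ip{\beta}{b_k}$ has the sign of its nonzero term of largest index, if it has a nonzero term.
\item[(ii)] For each $j\notin B$, we have $K^j>\ip{\alpha_j}{p_1}$.
\end{itemize}
Condition (ii) holds for large $K$ because only indices $k<j$ contribute to $\ip{\alpha_j}{p_1}$.

The point $p=\pi(X)$ is determined by the equations $\ip{M(a-p)}{b_k}=0$ for $k\in B$. After division by $\delta^k$, they read
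\[ \sum_{j\ge k}\delta^{j-k}\bigl(K^j-\ip{\alpha_j}{p}\bigr)\ip{\alpha_j}{b_k}=0\qquad(k\in B).\]
At $\delta=0$ this linear system on $X$ becomes $\ip{\alpha_k}{p}=K^k$, whose unique solution is $p_1$. Hence $p\to p_1$ as $\delta\to0$.

Next, suppose $v\succ0$ and $j=\lead(v)\notin B$. With $\eta=M(a-p)$, we have
\[ \delta^{-j}\ip{\eta}{v}=\sum_{i\ge j}\delta^{i-j}\bigl(K^i-\ip{\alpha_i}{p}\bigr)\ip{\alpha_i}{v}\longrightarrow\bigl(K^j-\ip{\alpha_j}{p_1}\bigr)\ip{\alpha_j}{v},\]
and the limit is positive by (ii).

Let $\mathcal V$ be the finite set consisting of all the vectors $u\omega_i$ and all the vectors $v$ that occur in \eqref{eq:exp} for some $w$ and $\beta$. We can now choose $\delta$ so that the following hold for every flat.
\begin{itemize}
\item[(iii)] Each root has the same sign on $p$ as on $p_1$.
\item[(iv)] If $v\in\mathcal V$, $v\succ0$ and $\lead(v)\notin B$, then $\ip{\eta}{v}>0$.
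\end{itemize}

Fix $w$, let $X=\Fix(w)$, and expand a root $\beta\in\hat w\Phi^+$ as in \eqref{eq:exp}. Suppose $c_k=\ip{\beta}{b_k}$ is nonzero for some $k\in B$. Then it is positive for the largest such $k$, so $\ip{\beta}{p}>0$ by (i) and (iii). Otherwise $\beta=wv-v$ with $v\succ0$ and $\lead(v)\notin B$, so $\ip{\eta}{v}>0$ by (iv). In both cases $\beta\in F(w)\Phi^+$ by Proposition \ref{prp:F}(c). Therefore $\hat w=F(w)$, and $w\mapsto\hat w$ is a bijection.

It remains to find the records. Let $j\in B$. By (i), each root of $\hat w\Phi^+$ is nonnegative on $p_j$, so $p_j\in\hat w\bar C$. Since $p_j\succ0$ and $\lead(p_j)=j$, Equation \eqref{eq:rec} shows that $j\in\Rec(\hat w)$. Conversely, let $j\in\Rec(\hat w)$, so that $j=\lead(v)$ for some $v=\hat w\omega_i\succ0$. Proposition \ref{prp:F}(b) gives $\ip{\eta}{v}\le0$, and then (iv) forces $j\in B$. \qed

\medskip

The pair $(M,a)$ just used is generic, by (i) and (iii). Thus $m$ is one of the statistics $m_{M,a}$ of Corollary \ref{cor:near}.

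\subsection{Mahonian statistics}

Let $h(w)$ be the number of positive roots whose first nonzero coordinate in the basis \eqref{eq:list} is negative. Then $h(w)=\ell(\hat w)$, and Theorem \ref{thm:main} has the following consequence.

\begin{cor}\label{cor:dis}
The pairs $(\ell,\Rec)$ and $(h,\Cyc)$ are equidistributed over $W$. In particular,
\[ \sum_{w\in W}q^{\ell(w)}t^{m(w)}=\sum_{w\in W}q^{h(w)}t^{\ell'(w)}.\]
Thus $h$ is Mahonian, and $m$ has generating function $\prod_i(1+e_it)$.
\end{cor}

Each of the maps $F$ gives a Mahonian statistic $\ell\circ F$ in the same way.

\subsection{Eulerian statistics}

Now take $M=1$, and take $a\in C$ with $(1,a)$ generic. The descent number $\des(u)$ is the number of walls of $uC$ that separate it from $a$. Its generating function $A_W(x)$ is the \emph{Eulerian polynomial} of $W$. Define the \emph{excedance number} by
\[ \exc(w)=\des(F(w^{-1})).\]
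This statistic is Eulerian because $F$ is a bijection. In fact it is Eulerian on all parabolic subgroups at once, standard or not.

\begin{thm}\label{thm:exc}
For every flat $Y$, we have
\[ \sum_{w\in W_Y}x^{\exc(w)}=A_{W_Y}(x).\]
\end{thm}

\begin{proof}
Let $w\in W_Y$, and put $X=\Fix(w)$ and $p=\pi(X)$. Let $G$ be either $W$ or $W_Y$. The point $z=z_w(\eps)$ does not depend on $G$. For small $\eps$, let $D$ be the chamber of $G$ that contains $z$, and let $\Delta$ be the corresponding simple system of $G$. Put
\[ \Delta'=\{\gamma\in\Delta:\ip{\gamma}{p}=0\}.\]
Since $p\in\bar D$, the set $\Delta'$ is a simple system for the roots of $G$ orthogonal to $p$. By genericity these are the roots of $W_X$. So $\Delta'$ is the simple system of $W_X$ that is positive on $z$, and it does not depend on $G$.

By Proposition \ref{prp:F}(b) for $G$, the vector $p-a$ is nonnegative on $\bar D$. Hence $p-a=\sum_{\gamma\in\Delta}c_\gamma\gamma$ with all $c_\gamma\ge0$. As $\ip{p-a}{p}=0$, only roots of $\Delta'$ occur. Distinct simple roots have nonpositive inner product, so
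\[ \ip{\gamma}{a}\ge\ip{\gamma}{p}>0\qquad\text{for }\gamma\in\Delta\setminus\Delta'.\]
The walls separating $D$ from $a$ therefore correspond to the $\gamma\in\Delta'$ with $\ip{\gamma}{a}<0$. Their number is the same for both choices of $G$, and for $G=W$ it is $\des(F(w))$.

Now take $G=W_Y$. As $w$ runs over $W_Y$, Proposition \ref{prp:F} shows that $D$ runs once over the chambers of $W_Y$. Hence $\des(F(w))$ has generating function $A_{W_Y}(x)$ on $W_Y$. Replacing $w$ by $w^{-1}$ finishes the proof.
\end{proof}

Let $\mu$ be the M\"obius function of the lattice of flats, ordered by reverse inclusion.

\begin{cor}\label{cor:prim}
For every flat $X$, we have
\[ \sum_{\Fix(w)=X}x^{\exc(w)}=\sum_{Y\supseteq X}|\mu(Y,X)|\,(x-1)^{\codim Y}.\]
In particular, the joint distribution of $\exc$ and $\Fix$ does not depend on $a$, and
\[ \sum_{w\in W}\det(w)\,x^{\exc(w)}=(1-x)^n.\]
\end{cor}

\begin{proof}
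Pairs consisting of an element and a set of $k$ of its descents correspond to faces of codimension $k$. So $A_{W_X}(x)$ is the sum of $(x-1)^{\codim E}$ over all faces $E$ of the arrangement of $W_X$. By Zaslavsky's formula for the number of regions \cite{Z}, the number of these faces that span a given flat $Y\supseteq X$ is $\sum_{Y\supseteq Z\supseteq X}|\mu(Y,Z)|$. Theorem \ref{thm:exc} now gives
\[ \sum_{Z\supseteq X}\ \sum_{\Fix(w)=Z}x^{\exc(w)}=\sum_{Z\supseteq X}\ \sum_{Y\supseteq Z}|\mu(Y,Z)|\,(x-1)^{\codim Y}.\]
The first formula follows by induction on $\codim X$.

Multiply that formula by $(-1)^{\codim X}$ and sum over $X$. The right side becomes $\sum_Y(1-x)^{\codim Y}\sum_{X\subseteq Y}\mu(Y,X)$, and the inner sum vanishes unless $Y=\{0\}$.
\end{proof}

The right side of the first formula is the primitive Eulerian polynomial of $W_X$ \cite{BHS}. Thus, in every type, the primitive Eulerian polynomial of $W$ counts the elements with no nonzero fixed vector by excedances.

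\section{Permutations (type A)}\label{sec:A}

Let $W=S_{n+1}$ act on $\mathbb R^{n+1}$, modulo constant vectors, by $w\mathbf e_i=\mathbf e_{w(i)}$. Take $\alpha_j=\mathbf e_{j+1}-\mathbf e_j$.

\subsection{Stirling statistics}

The vectors fixed by $w$ are those that are constant on each cycle. So $j\in\Cyc(w)$ if and only if $j+1$ is the least letter of its cycle.

The simple roots appearing in $u^{-1}\alpha_j$ correspond to the gaps of the word $u$ that lie between the letters $j$ and $j+1$. Those appearing in $u^{-1}\alpha_1,\ldots,u^{-1}\alpha_{j-1}$ correspond to the gaps between the leftmost and the rightmost of the letters $1,\ldots,j$. So $j\in\Rec(u)$ if and only if $j+1$ is to the right of all smaller letters. That is,
\[ m(u)=n+1-\rl(u).\]

\begin{prp}\label{prp:A}
In type A, the map $w\mapsto\hat w$ is Foata's fundamental transformation.
\end{prp}

For example, $w=456132=(41)(5362)$ gives $\hat w=415362$.

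\begin{proof}
It suffices to show that $\beta=\mathbf e_j-\mathbf e_i$ lies in $\hat w\Phi^+$ whenever $j$ immediately follows $i$ in Foata's word. Let $B=\Cyc(w)$.

Suppose $i$ is not the least letter of its cycle. Then $j=w(i)$ and $\beta=w\mathbf e_i-\mathbf e_i$. Here $\mathbf e_i\succ0$ and $\lead(\mathbf e_i)=i-1\notin B$. The vector $v$ of \eqref{eq:exp} is $\mathbf e_i-\sum_{k\in B}\ip{\alpha_k}{\mathbf e_i}b_k$, and only indices $k\ge i$ contribute to this sum. So $v\succ0$, as required.

Suppose $i$ is the least letter of its cycle, and let $c>i$ be the least letter of the next cycle. Then $\ip{\beta}{b_k}=\ip{\mathbf e_c-\mathbf e_i}{b_k}$. This is $0$ for $k\ge c$ and $1$ for $k=c-1$, as required.
\end{proof}

\subsection{Eulerian statistics}

Foata's map also arises with $M=1$. Take $a_i=-K^{-i}$ with $K>n+1$. On a cycle with least letter $c$, the coordinates of $z=z_w(\eps)$ tend to the mean of the $a_i$ over that cycle. This mean lies in $[-K^{-c},-K^{-c-1})$, so $(1,a)$ is generic, and the cycles appear in $F(w)$ in order of their least letters. Equation \eqref{eq:z} reads
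\begin{equation}\label{eq:walk}
z_{w(i)}-z_i=\eps(a_i-z_i),
\end{equation}
and the right side is positive for every letter $i\ne c$ of the cycle. Hence $F(w)$ is Foata's word. Its descents correspond to the letters $i$ with $w(i)<i$, so for this $a$ we recover
\[ \exc(w)=|\{i:w(i)>i\}|.\]

\section{Type B}\label{sec:B}

Let $W=B_n$ act on $\mathbb R^n$ by signed permutations, with $\bar i=-i$ and $\mathbf e_{\bar i}=-\mathbf e_i$. Take $\alpha_1=\mathbf e_1$ and $\alpha_j=\mathbf e_j-\mathbf e_{j-1}$ for $j>1$. Then $\lead(v)$ is the index of the first nonzero coordinate of $v$, and $v\succ0$ when that coordinate is positive.

Since $u\omega_i=\mathbf e_{u(i)}+\cdots+\mathbf e_{u(n)}$, Equation \eqref{eq:rec} gives
\[ \Rec(u)=\{u(i):u(i)>0\text{ and }u(i)<|u(j)|\text{ for all }j>i\}.\]
So $m(u)$ counts the letters that are negative or exceed the absolute value of a later letter. This is the statistic $\nmin$ of \cite{P}. The set $\Cyc(w)$ consists of the least absolute values in the cycles that have an even number of sign changes. Table \ref{tab:B2} shows the transformation for $B_2$.

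\begin{table}[h]
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c|cccccccc}
$w$ & $12$ & $\bar12$ & $21$ & $1\bar2$ & $\bar2\bar1$ & $2\bar1$ & $\bar1\bar2$ & $\bar21$\\
\hline
$\hat w$ & $12$ & $\bar12$ & $21$ & $\bar21$ & $1\bar2$ & $2\bar1$ & $\bar2\bar1$ & $\bar1\bar2$\\
$\Cyc(w)=\Rec(\hat w)$ & $\{1,2\}$ & $\{2\}$ & $\{1\}$ & $\{1\}$ & $\{1\}$ & $\emptyset$ & $\emptyset$ & $\emptyset$\\
$h(w)=\ell(\hat w)$ & 0 & 1 & 1 & 2 & 3 & 2 & 3 & 4
\end{tabular}
\medskip
\caption{The fundamental transformation of $B_2$.}\label{tab:B2}
\end{table}

In types A and B, the polynomial of Corollary \ref{cor:dis} is therefore $W(q,t)$, by \cite{P}. Our $h$ is not the sorting index, but in these types the two statistics have the same joint distribution with $\ell'$.

\section{Type D and the remaining types}\label{sec:D}

We now determine when the product formula holds.

\begin{prp}\label{prp:class}
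Let $W$ be irreducible. The identity $\sum_wq^{\ell(w)}t^{m(w)}=W(q,t)$ holds for some order on the simple roots if and only if $W$ is of type A, of type B, or dihedral.
\end{prp}

\begin{proof}
Types A and B were treated above. In $I_2(k)$, we have $1\in\Rec(u)$ if and only if $u^{-1}\alpha_1$ is positive, and $2\in\Rec(u)$ if and only if $\omega_2\in u\bar C$, that is, $u\in\{1,s_1\}$. The generating function is thus $(1+tq)(1+tq[k-1]_q)$.

For the converse, let $N$ be the number of positive roots that involve $\alpha_n$. We use the notation of Section \ref{sec:proof}. The ray $a-\tau\omega_n$, $\tau>0$, crosses exactly the mirrors of these $N$ roots. Let $X=\beta^\perp$ be one that is crossed last, with $\beta\in\Phi^+$, and let $w$ be its reflection. Then $B(X)=\{1,\ldots,n-1\}$, and the crossing point is $p_1$. By (i), this point lies in $\hat w\bar C$ and on no other mirror. Also $-\beta\in\hat w\Phi^+$, since $-\beta$ is a positive multiple of $w\omega_n-\omega_n$. So $\hat wC$ is the last chamber on the ray, and $\ell(\hat w)=N$, while $m(\hat w)=1$.

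The coefficient of $t$ in $W(q,t)$ has degree $\max e_i$, so the identity requires $N\le\max e_i$. Now $N$ is the number of reflections outside a maximal parabolic subgroup, and Table \ref{tab:N} shows that the inequality fails in all other types.
\end{proof}

\begin{table}[h]
\begin{tabular}{c|ccccccc}
$W$ & $D_n$ ($n\ge4$) & $E_6$ & $E_7$ & $E_8$ & $F_4$ & $H_3$ & $H_4$\\
\hline
least $N$ & $2n-2$ & 16 & 27 & 57 & 15 & 10 & 45\\
$\max e_i$ & $2n-3$ & 11 & 17 & 29 & 11 & 9 & 29
\end{tabular}
\medskip
\caption{The least value of $N$ and the largest exponent.}\label{tab:N}
\end{table}

One might hope to restore the product with another choice of $M$ and $a$. In $D_4$ this is impossible.

\begin{prp}\label{prp:D4}
If $W=D_4$, then $\sum_uq^{\ell(u)}t^{m_{M,a}(u)}\ne W(q,t)$ for every generic pair $(M,a)$.
\end{prp}

\begin{proof}
Let $y=Ma$. Genericity, applied to the flats of dimension one, shows that every vector $gy$ with $g\in W$ has nonzero coordinates in the basis of simple roots. Call $g$ \emph{good} if they are all positive.

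We have $m_{M,a}(u)=4$ if and only if $\ip{y}{u\omega_i}<0$ for all $i$. This says that $-u^{-1}$, an element of length $12-\ell(u)$, is good. If the two polynomials were equal, their coefficients of $t^4$ would give
\[ \sum_{g\text{ good}}q^{\ell(g)}=[3]_q^2[5]_q=1+3q+6q^2+8q^3+\cdots.\]
Suppose this holds. Label the central node $0$, write $y=\sum_{i=0}^3y_i\alpha_i$, and put $\sigma=y_1+y_2+y_3$. The identity is good, so all $y_i>0$. The reflection $s_0$ replaces $y_0$ by $\sigma-y_0$, and for $i>0$ the reflection $s_i$ replaces $y_i$ by $y_0-y_i$. With $\{i,j,k\}=\{1,2,3\}$, the elements of lengths $1$, $2$ and $3$ are as follows.
\[
\begin{array}{c|c|l}
g&\text{number}&g\text{ is good if and only if}\\
\hline
s_0&1&\sigma>y_0\\
s_i&3&y_0>y_i\\
\hline
s_is_j&3&s_i\text{ and }s_j\text{ are good}\\
s_0s_i&3&s_i\text{ is good and }\sigma>2y_i\\
s_is_0&3&\sigma>y_0+y_i\\
\hline
s_1s_2s_3&1&s_1,\ s_2\text{ and }s_3\text{ are good}\\
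s_0s_is_j&3&s_is_j\text{ is good and }y_0+y_k>y_i+y_j\\
s_js_0s_i&6&s_0s_i\text{ is good and }y_k>y_i\\
s_is_js_0&3&s_is_0\text{ and }s_js_0\text{ are good}\\
s_is_0s_i&3&s_is_0\text{ is good and }\sigma>2y_i
\end{array}
\]
Exactly one simple reflection is bad. If it is $s_0$, then all the $s_is_0$ are bad, and so are the elements in the last two rows. At most three of the $s_js_0s_i$ are good. This leaves at most seven good elements of length $3$.

Otherwise we may assume it is $s_1$, so that $y_1>y_0>y_2,y_3$. Then $s_1s_2$, $s_1s_3$ and $s_0s_1$ are bad, so the other six elements of length $2$ are good. It follows that the three elements $s_is_js_0$ are good, as are
\[ s_0s_2s_3,\quad s_2s_0s_2,\quad s_3s_0s_3,\quad s_3s_0s_2,\quad s_2s_0s_3,\]
and one of $s_1s_0s_2$ and $s_1s_0s_3$. This gives at least nine good elements of length $3$. In neither case are there eight.
\end{proof}

\section{Final remarks}\label{sec:rem}

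The closest earlier work is geometric. Waldspurger \cite{Wa} proved that the cones $(1-w)C$ partition the cone spanned by the positive roots. Meinrenken \cite{Me} proved a version for affine Weyl groups in which the identity is replaced by a linear contraction, and Bibikov and Zhgoon \cite{BZ} treated reflection groups in spaces of constant curvature. Proposition \ref{prp:contr} is a pointwise form of these tilings. For $M=1$, Corollary \ref{cor:near} amounts to applying Waldspurger's theorem in each parabolic subgroup, an idea used in \cite{BZ2} to compute solid angles. What we add is the link with Foata's map, the passage to arbitrary $M$ and its combinatorial limit, and the record and excedance statistics.

The count of chambers by nearest face was conjectured by Drton and Klivans \cite{DK}. It is now known for all real arrangements \cite{Ka,LP}; see \cite{Ka} for the history. The distribution of $m$ alone could also be extracted from those theorems by the limit of Section \ref{sec:proof}. Earlier interpretations of the same numbers are due to Greene and Zaslavsky \cite{GZ}. Indirect bijections from $W$ to its chambers can be obtained by passing through sets with no broken circuit, combining \cite{BG} with \cite{D}.

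For permutations and $M=1$, Proposition \ref{prp:F}(b) is in the spirit of Spitzer's combinatorial lemma \cite{Sp}. If $w$ is a single cycle and the $a_i$ sum to zero, then \eqref{eq:walk} shows that $F$ sorts the steps of a closed walk by their starting heights. This is the rule of the sweep map \cite{ALW}, which Thomas and Williams \cite{TW} inverted.

Excedances for signed permutations go back to Brenti \cite{Br}. Bastidas \cite{B} obtained the distribution in Corollary \ref{cor:prim} from excedance statistics in types A and B. Bastidas, Hohlweg and Saliola \cite{BHS} showed that primitive Eulerian polynomials count the chambers in a half-space by descents. The map $F$ matches those chambers with the elements that fix no nonzero vector.

Finally, a statistic whose joint distribution with length is $W(q,t)$ can be built by hand in type D, for instance from the Lehmer code of \cite{BS}. We do not know whether such statistics have a natural description in all types. By Proposition \ref{prp:D4}, they cannot all be of the form $m_{M,a}$, as Petersen's statistics in types A and B are.

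\end{document}
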